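# The complete multipotentialisation of the Kupershmidt hierarchy and its nonlocal invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A potentialisation passes from an evolution equation to the equation for the potential of one of its conserved currents. By repeating this step, Euler and Euler attached a chain of five potential equations to the Kupershmidt equation and deduced nonlocal invariance transformations from it. We determine all multipotentialisations of the Kupershmidt equation and of each higher equation of its hierarchy. The currents may have any order and may depend explicitly on $x$ and $t$, and any number of steps is allowed. Up to point transformations, exactly six equations and two one-parameter families occur for each flow. The known chain consists of four of the six. Every potentialising current has order at most three, and every resulting nonlocal invariance is an alternating product of two elementary transformations.

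## 1 Introduction: potentialisations and differential substitutions

Consider an evolution equation
$$y_t=F(x,t,y,y_x,\dots,y_{nx}).$$
All functions are complex analytic, and we work near a generic point of the jet space. We write $D$ and $D_t$ for the total derivatives, $\partial_x$ for the explicit $x$-derivative and $g_*$ for the Fréchet derivative. The relation $g\sim h$ means that $g-h$ is a total $x$-derivative.

A *conserved current* is a function $\rho$ with $D_t\rho\sim0$. Its integrating factor $\Lambda=\delta\rho/\delta y$ satisfies $D_t\Lambda+F_*^\dagger\Lambda=0$.

A function $\rho$ that involves $y$ or its derivatives is a *differential substitution* if
$$D_t\rho=\tilde F(x,t,\rho,D\rho,D^2\rho,\dots).$$
If moreover $\tilde F=DG$ with $G=G(x,t,\rho,D\rho,\dots)$, then $V_x=\rho$, $V_t=G$ is a *potentialisation*. A *multipotentialisation* is a finite sequence of potentialisations. A *point transformation* is a change $y\mapsto\phi(x,t,y)$, so $x$ and $t$ are never transformed.

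Fordy and Gibbons [5] related the Kupershmidt equation to the Sawada-Kotera and Kaup-Kupershmidt equations. Weiss [3] found two associated Möbius-invariant equations and transformations between them (see also Reyes [4]). Euler and Euler [2] recovered these by potentialisation. In [1] they extended the construction to a chain of five potential equations, derived a nonlocal invariance for each member, and stated that it carries over to the higher flows. They also proposed classifying symmetry-integrable equations by their multipotentialisations; see [12, 13] for later work in this direction.

The fifth-order integrable equations with constant separant are classified in [6, 7], and [7] discusses the substitutions between them. We therefore do not claim any fifth-order equation below as new. What is new, to our knowledge, is the complete list of potentialisations, for every flow and with no assumption on the target equation.

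A list of integrating factors cannot give this result. For example, $-K^2$ and $K_x-K^2$ have the same integrating factor but lead to different potential equations. We instead classify all differential substitutions.

Section 2 introduces the equations and states the main result. Section 3 derives necessary conditions on substitutions and currents. Section 4 classifies the substitutions and proves the main result. Section 5 treats the nonlocal invariance, and Section 6 contains concluding remarks.

## 2 The multipotentialisations of the Kupershmidt hierarchy

Put $K_j=D^jK$, with weight $j+1$, and
$$S=K_1-K^2,\qquad k=-K_1-\tfrac12K^2,\qquad T=K_1+K^2 .$$
We use the following standard description of the hierarchy [5, 8, 9]. The operator $(D-K)(D+K)D=D^3+SD$ is conjugate to $(D+K)D(D-K)=D^3+2kD+k_x$. For $n\ge5$ prime to 6, a multiple $H_n$ of the trace of its $n/3$-th power has variational derivative $P=K_{n-1}+\cdots$, a polynomial of weight $n$. The flows
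$$K_t=DP \tag{2.1}$$
commute. They form the two hierarchies of [1]. **From now on $n$ is fixed but arbitrary.**

Since $H_n$ can be written in terms of $S$ alone, and of $k$ alone,
$$P=\tfrac12(D+2K)\mathcal A[S]=-(D-K)\mathcal B[k], \tag{2.2}$$
where $\mathcal A=-2\,\delta H_n/\delta S$ and $\mathcal B=-\delta H_n/\delta k$. For the Kupershmidt equation, $n=5$,
$$P=K_4-5K_1K_2-5K^2K_2-5KK_1^2+K^5,\quad \mathcal A=2S_{xx}+S^2,\quad \mathcal B=k_{xx}+4k^2 .$$

**The equations $U$, $R_p$, $\sigma$, $\kappa$.** By (2.2),
$$S_t=\tfrac12(D^3+4SD+2S_x)\mathcal A,\qquad k_t=(D^3+2kD+k_x)\mathcal B.$$
The products $K_1P$, $S_x\mathcal A$ and $k_x\mathcal B$ are total derivatives in $K$, $S$ and $k$, respectively. Hence there are potentialisations
$$U_x=K,\qquad r_x=K^2+pK,\qquad \sigma_x=S,\qquad \kappa_x=k,$$
where $p$ is a constant. We name equations after their variables, except that the equation for $r$ is called $R_p$. For $n=5$ it reads
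$$r_t=(2K+p)P-2K_1K_3+K_2^2+\tfrac{10}3K_1^3+5K^2K_1^2-\tfrac13K^6 .$$

**The equations $u$ and $v$.** By (2.2), $u_x=e^{2U}$ and $v_x=e^{-U}$ give
$$u_t=u_x\mathcal A[S],\quad S=\tfrac12\{u,x\};\qquad v_t=v_x\mathcal B[k],\quad k=\{v,x\},$$
where $\{\,\cdot\,,x\}$ is the Schwarzian derivative. Both equations are Möbius invariant.

**The $W$-equations.** Let $Q\ne0$ be a polynomial of degree at most two, and put $Y=e^{-W}=v_x/Q(v)$. A Möbius transformation brings $Q$ to $1$ or to $\varepsilon v$, where $\varepsilon^2$ is its discriminant. Then
$$W_x=K+\varepsilon e^{-W},\quad k=-W_{xx}-\tfrac12W_x^2-\tfrac12\varepsilon^2e^{-2W},\quad W_t=-(D-W_x)\mathcal B[k]. \tag{2.3}$$
Similarly $e^{2W}=u_x/Q(u)$, with $Q$ brought to $1$ or $-2\delta u$, gives
$$W_x=K+\delta e^{2W},\quad S=W_{xx}-W_x^2-\delta^2e^{4W},\quad W_t=\tfrac12(D+2W_x)\mathcal A[S]. \tag{2.4}$$
For $\varepsilon=0$ or $\delta=0$ these are the $U$-equation.

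**The equations $Z(\varepsilon;a,b)$.** On (2.3) we have $D_tY=D(Y\mathcal B)$. Also $D_tY^{-2}=DG_\varepsilon$, where $G_0=Y^{-2}\mathcal A$ and, by Möbius invariance, for $\varepsilon\neq0$
$$G_\varepsilon=\frac{\varepsilon^2}{12}\,\partial_c^2\Big[\frac{(v-c)^4}{v_x^2}\,\mathcal A\big[S+6D^2\ln(v-c)\big]\Big]_{c=0}.$$
This is homogeneous of degree zero in $v$, so it is a function of $W$ and its derivatives. We obtain the potential equation
$$Z(\varepsilon;a,b):\qquad z_x=f(W):=aY^{-2}+bY,\qquad z_t=aG_\varepsilon+bY\mathcal B[k].$$
For $n=5$, with $s=W_{xx}-W_x^2$,
$$G_\varepsilon=e^{2W}(2s_{xx}+s^2)+5\varepsilon^2(3W_x^2-2W_{xx})-5\varepsilon^4e^{-2W}.$$

Shifting $W$ and scaling $z$ leaves four cases.

- If $a=0$, then $z=b\int dv/Q(v)$, so the equation is point equivalent to $v=Z(0;0,1)$. This covers both the 3rd and the 5th potential equation of [1].
- If $b=\varepsilon=0$, it is $u=Z(0;1,0)$, the 2nd potential equation.
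- If $b=0\neq\varepsilon$, it is $w=Z(1;1,0)$, the 4th potential equation.
- If $ab\ne0$, it is $Z_\varepsilon:=Z(\varepsilon;1,1)$.

The lifts of different flows commute. Indeed, their commutator applied to a potential is annihilated by $D$ and is a sum of terms of positive weight.

To each equation $E$ we attach two sets of functions. In the table, $c$ is an arbitrary constant.

| $E$ | $\mathcal K(E)$ | $\mathcal Y(E)$ |
|---|---|---|
| $K$, $R_p$ | $K$ | none |
| $U$ | $K$ | $e^{-U}$ |
| $u$ | $K,\ \ K-u_x/(u-c)$ | $u_x^{-1/2},\ \ (u-c)u_x^{-1/2}$ |
| $v$ | $K,\ \ K+2v_x/(v-c)$ | $v_x/Q(v)$ |
| $w$, $Z_\varepsilon$ | $K,\ \ K+2\varepsilon Y$ | $Y$ |

By Möbius invariance, each $\bar K\in\mathcal K(E)$ solves (2.1), and each $\bar Y\in\mathcal Y(E)$ gives a solution $-\ln\bar Y$ of an equation (2.3).

**Proposition 1.** *Up to $\rho\mapsto\alpha\rho+g(x,t)$ with constant $\alpha\neq0$, the potentialising currents of an equation $E$ in the table are exactly the following.*

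*a) The currents $\alpha\bar K^2+\beta\bar K$, $S(\bar K)$ and $k(\bar K)$, with $\bar K\in\mathcal K(E)$. They lead to $R_p$ or $U$, to $\sigma$, and to $\kappa$.*

*b) The currents $\alpha\bar Y^{-2}+\beta\bar Y$, with $\bar Y\in\mathcal Y(E)$. They lead to $Z(\varepsilon;\alpha,\beta)$.*

*c) For $E=u$, also the total derivatives $u_x/Q(u)$.*

*Here $(\alpha,\beta)\ne(0,0)$. The equations $\sigma$ and $\kappa$ have only the currents $\sigma_x$ and $\kappa_x$.*

*Consequently, up to point transformations, the multipotentialisations of (2.1) produce exactly*
$$U,\quad u,\quad v,\quad w,\quad \sigma,\quad \kappa,\quad R_p\ (p\in\mathbb C),\quad Z_\varepsilon\ (\varepsilon\in\mathbb C).$$
*Every potentialising current has order at most three. Every potentialisation of one flow is, up to the above equivalence, a potentialisation of all flows.*

**Diagram 1: Each potential equation is reached in at most three steps**
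$$\begin{array}{ccccccc}
K&\longrightarrow&U&\longrightarrow&v&\longrightarrow&w,\ Z_\varepsilon\\
\downarrow&&\downarrow&&&&\\
R_p,\ \sigma,\ \kappa&&u&&&&
\end{array}$$

## 3 Necessary conditions for substitutions and currents

On $R_p$ and $Z(\varepsilon;a,b)$ we use the coordinates $x,t,K,K_1,\dots$, together with $r$, or with $W$ and $z$:
$$Dr=K^2+pK,\qquad DW=K+\varepsilon Y,\qquad Dz=f.$$
Note that $f_{WW}-f_W=2f$. We give $K_j$ the *level* $j$, give $r$ and $W$ the level $-1$, and give $z$ the level $-2$. The level of a function is the highest level of a coordinate on which it depends. The operator $D$ raises the level by exactly one.

Define the pseudo-differential operator $g_\#=g_*K_*^{-1}$. Thus
$$r_\#=D^{-1}(2K+p),\qquad W_\#=(D+\varepsilon Y)^{-1},\qquad z_\#=D^{-1}f_WW_\#.$$
With $M=D\circ P_*$, the chain rule gives
$$(D_tg)_\#=D_t(g_\#)+g_\#M. \tag{3.1}$$

### 3.1 Substitutions

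We use the logarithmic derivative of a formal eigenfunction, as in the theory of canonical densities [6, 7]. For $n=5$ the operator $M$ is
$$N=D^5-5TD^3-10T_xD^2+(R-5T_{xx})D+R_x,\qquad R=5K^4-5K_1^2-10KK_2 .$$
Let $\psi$ be a formal symbol with $D\psi=\chi\psi$ and $N\psi=\zeta^5\psi$. Comparing powers of $\zeta$ gives
$$\chi=\zeta+T\zeta^{-1}+\chi_3\zeta^{-3}-D\big(\chi_3+\tfrac12T^2\big)\zeta^{-4}+\cdots,\qquad \chi_3=2K^2K_1-K_3 .$$

For a substitution $\rho$ of level $\nu$, write
$$\rho_\#\psi=A\zeta^\nu(1+\ell_1\zeta^{-1}+\ell_2\zeta^{-2}+\cdots)\psi .$$
The coefficients of $\tilde\chi=\chi+D\ln(\rho_\#\psi/\psi)=\zeta+\sum_{j\ge0}\tilde\chi_j\zeta^{-j}$ include
$$\tilde\chi_0=D\ln A,\qquad \tilde\chi_1=T+D\ell_1,\qquad \tilde\chi_2=D\big(\ell_2-\tfrac12\ell_1^2\big),$$
$$\tilde\chi_4=D\big(-\chi_3-\tfrac12T^2+\ell_4-\ell_1\ell_3-\tfrac12\ell_2^2+\ell_1^2\ell_2-\tfrac14\ell_1^4\big).$$
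Let $\mathcal G$ denote the algebra of functions of $x,t,\rho,D\rho,\dots$.

**Lemma 1.** *a) $M=N^{n/5}+O(D^{n-6})$. In particular $M=D^n-nTD^{n-2}+\cdots$.*

*b) $\tilde\chi_0,\dots,\tilde\chi_3\in\mathcal G$. If $A=1$, then also $\tilde\chi_4\in\mathcal G$.*

*c) $\ell_1$ is a conserved current.*

**Proof:** a) Commutativity of the flows gives $[N,M]=D_{t_5}M-D_tN$, where $t_5$ is the time of the fifth-order flow. Suppose $M-N^{n/5}=qD^j+\cdots$ with $q\neq0$. Since $q$ has positive weight, the left side has order exactly $j+4$. The right side has order at most $n-1$, so $j\le n-5$. Thus $M$ has no $D^{n-1}$ term. The right side then has order at most $n-2$, so $j\le n-6$.

b) Put $L=\rho_\#$. By (3.1),
$$\tilde F_*L=LM+D_tL. \tag{3.2}$$
Hence the differential operator $\tilde F_*$, whose coefficients lie in $\mathcal G$, is monic of order $n$. Apply (3.2) to $\psi$ and use a). This gives
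$$\tilde F_*(L\psi)=\zeta^n\big(1+O(\zeta^{-5})\big)L\psi,$$
with $O(\zeta^{-6})$ in place of $O(\zeta^{-5})$ if $A=1$. The coefficient of $\zeta^{n-1-j}$ expresses $n\tilde\chi_j$ as a differential polynomial in the earlier $\tilde\chi_i$ and the coefficients of $\tilde F_*$.

c) Multiply (3.2) by $L^{-1}$ and take residues. The operators $\tilde F_*$ and $M$ have residue zero, and the residue of a commutator is a total derivative [10]. Therefore $D_t\ell_1=\operatorname{res}\big((D_tL)L^{-1}\big)\sim0$. □

### 3.2 Conserved currents

Let $\Lambda$ be an integrating factor of an equation that has the substitution $K$ into (2.1), and let $\Pi=K_*$. Adjoin a nonlocal variable $\Gamma$ by
$$\Pi^\dagger\Gamma=\Lambda,\qquad D_t\Gamma=-M^\dagger\Gamma .$$
These equations are compatible because $D_t\Pi+\Pi F_*=M\Pi$. Since $P_*$ is self-adjoint, $\varphi=D\Gamma$ satisfies $D_t\varphi=M\varphi$.

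Define $\Gamma_\#$ by linearising $\Pi^\dagger\Gamma=\Lambda$. Formula (3.1) remains valid. Indeed, its defect is a derivation that commutes with $D$ and vanishes on local functions, so the defect at $\Gamma$ is annihilated by the invertible operator $\Pi^\dagger$.

Linearising $D_t\varphi=M\varphi$ and using Lemma 1a) gives
$$[M,\varphi_\#]=D_t\varphi_\#+n(D\varphi+2K\varphi)D^{n-2}+O(D^{n-3}). \tag{3.3}$$
Write $\varphi_\#=\sum_{j\le d}\varphi_jD^j$ with $d\le3$. The leading coefficients of (3.3) give three tests:

- **(T1)** If $d\ge0$, then $D\varphi_d=0$.
- **(T2)** If $d=-1$, then $D(\varphi_{-1}-\varphi)=2K\varphi$.
- **(T3)** If $d=3$, then $D(\varphi_1+3T\varphi_3)=0$.

**Lemma 2.** *Modulo functions of $(x,t)$, the conserved currents of order zero are spanned over $\mathbb C$ by:*

- *$K$ and $K^2$ for (2.1);*
- *$S$ for the $S$-equation, and $k$ for the $k$-equation;*
- *$e^{2W}$ and $e^{-W}$ for (2.3);*
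- *$e^{2W}$ for (2.4) with $\delta\neq0$.*

*The equations $R_p$, $\sigma$, $\kappa$ and $Z(\varepsilon;a,b)$ have none.*

**Proof:** The listed currents are conserved and are independent modulo total derivatives. It is therefore enough to show that any current is a combination of them with coefficients depending on $t$.

*The equation for $K$.* Here $\Gamma=\rho_K$, and (T1) gives $\rho_K=\lambda(t)K+\mu(x,t)$. Then $\varphi=\lambda K_1+\partial_x\mu$ and $\varphi_\#=\lambda D$. The coefficient of $D^{n-2}$ in (3.3) gives $(D+2K)\partial_x\mu=0$, so $\partial_x\mu=0$.

*The equations for $S$ and $k$.* Put $y=K_1+\frac12(m-1)K^2$, where $m=-1$ gives $S$ and $m=2$ gives $-k$. Regard $\rho(x,t,y)$ as a current of (2.1), so that $\Gamma=(-D+(m-1)K)\rho_y$. By (T1), $\rho_y=\lambda(t)y+\mu(x,t)$. Then
$$\varphi_3=-\lambda,\qquad \varphi_1=\tfrac32(m-1)^2\lambda K^2+(m-1)\mu,$$
and (T3) gives $\lambda=\partial_x\mu=0$.

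*The equations $R_p$, $\sigma$, $\kappa$.* For a current $\rho(x,t,r,K)$ of $R_p$ we have $\Gamma=\rho_K+(2K+p)\xi$, with $D\xi=-\rho_r$. So $\varphi_1=\rho_{KK}+2\xi$, and (T1) gives
$$D\rho_{KK}=2\rho_r.$$
If $\rho_K=0$, then $\rho_r=0$. On $R_0$ we have $\sigma=K-r$ and $-\kappa=K+\frac12r$. For $\rho=\rho(x,t,y)$ with $y=K+cr$ and $c\neq0$, the condition reads $D\rho_{yy}=2c\rho_y$. It gives successively $\rho_{yyy}=0$, $\rho_{yy}=0$ and $\rho_y=0$.

*The equation $Z(\varepsilon;a,b)$.* Here $\varphi=\varepsilon Y\Gamma-f_W\xi$, with $D\xi=-\Lambda$, and $\varphi_{-1}=-\varepsilon Y\Gamma-f_{WW}\xi$. Hence
$$D(\varphi_{-1}-\varphi)=-2D(\varepsilon Y\Gamma+f\xi)=2K\varphi+2f\Lambda,$$
and (T2) gives $\Lambda=0$.

*The $W$-equations.* Write $DW=K+J(W)$. In both (2.3) and (2.4) we have $J_{WW}-J_W=2J$. Here $\varphi=-J_W\Gamma-\Lambda$ and $\varphi_{-1}=-J_{WW}\Gamma-\Lambda_W$, so (T2) becomes
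$$D(\Lambda_W-\Lambda)=2W_x\Lambda .$$
It follows that $\rho=\lambda(t)e^{2W}+\mu(t)e^{-W}$.

Now let $\delta\ne0$ in (2.4). The fifth-order flow is a symmetry, so $D_{t_5}\rho$ is also conserved. We have $D_{t_5}e^{2W}\sim0$ and
$$D_{t_5}e^{-W}\sim-3e^{-W}W_x\big(S_{xx}+\tfrac12S^2\big)\sim\tfrac{45}2\delta^2e^{3W}W_x^3 .$$
For the current $\mu e^{3W}W_x^3$ one finds $\varphi_1=6\mu e^{3W}W_x$. Then (T1) gives $\mu=0$. □

## 4 The classification of the differential substitutions

**Proposition 2.** *Up to point transformations, the differential substitutions from $R_p$, $u$, $v$, $w$ and $Z_\varepsilon$ are exactly:*

- *the dependent variable itself;*
- *$\bar K$, $S(\bar K)$ and $k(\bar K)$, for $\bar K\in\mathcal K(E)$;*
- *$K-r$ and $K+\frac12r$, for $R_0$;*
- *$\frac12\ln(u_x/Q(u))$ for $u$, $-\ln(v_x/Q(v))$ for $v$, and $W$ for $w$ and $Z_\varepsilon$.*

**Proof:** These are substitutions by Section 2. Conversely, let $\rho$ be a substitution of level $\nu$ that is not a point transformation. Take as coordinates those of level below $\nu$, together with $\rho,D\rho,\dots$. We use three facts repeatedly.

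First, $\mathcal G$ is closed under the partial derivatives with respect to $\rho,D\rho,\dots$. Second, an element of $\mathcal G$ of level below $\nu$ is a function of $(x,t)$. Third:

$(*)$ *No conserved current $\ell$ makes $T+D\ell$ a function of $(x,t)$.*

Otherwise $K^2=Dh$, with $h=g(x,t)-K-\ell$ conserved and of level $-1$. On $Z$ this is impossible, since $Dh$ is affine in $K$. On $R_p$ it forces $p=0$ and $h_r=1$, which contradicts Lemma 2.

Below, $c_0$ and $c_1$ denote functions of $(x,t)$.

**Step 1: normalisation.** The coefficient of $D\rho$ in $\tilde\chi_0$ is $\partial_\rho\ln A$, and it lies in $\mathcal G$. So $A=A_1(x,t,\rho)A_0$, with $A_0$ of level below $\nu$. Replace $\rho$ by $y=\int d\rho/A_1$. Then $y=AK_\nu+B$, where the new $A$ and $B$ have level below $\nu$. For $\nu=-1$, read $W$ in place of $K_\nu$.

**Step 2: if $\nu\ge1$, then $\nu=1$.** The function $D\ln A\in\mathcal G$ is affine in $K_\nu$. Hence it equals $c_1y+c_0$, with $c_1=A_{K_{\nu-1}}/A^2$.

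Suppose $c_1\ne0$. Then $\Theta=-1/(c_1A)$ satisfies $\Theta_{K_{\nu-1}}=1$, and after a point transformation $y=D\Theta/\Theta$. Write $\Theta_\#=D^{\nu-1}+\beta D^{\nu-2}+\cdots$. Then $\ell_1=\beta-y$, so $\beta$ is conserved and $T+D\beta\in\mathcal G$.

- If $\nu\ge2$, then $\beta$ has level at most $\nu-2$, so $T+D\beta$ has level below $\nu$.
- If $\nu=1$, then $\beta_K$ has negative level, and $\partial_y(T+D\beta)=(1+\beta_K)\Theta$ must be a function of $(x,t)$. So $1+\beta_K=0$, and again $T+D\beta$ has level below $\nu$.

Both cases contradict $(*)$. Hence $c_1=0$, and we may take $A=1$.

Now $\ell_1=B_{K_{\nu-1}}$, and $\tilde\chi_1$ is affine in $K_\nu$. So
$$K^2+D(K+\ell_1)=my+c_0,\qquad m=\partial(K+\ell_1)/\partial K_{\nu-1}, \tag{4.1}$$
where $m=m(x,t)$ is nonzero by $(*)$. Thus $K+\ell_1=mK_{\nu-1}+h$, with $h$ of level at most $\nu-2$.

If $\nu\geq2$, then (4.1) shows that $y$ is affine in $K_{\nu-1}$, with a coefficient of level at most $\nu-2$. This coefficient is $\ell_1$, so $m=0$, a contradiction.

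**Step 3: $\nu=1$.** Shift $y$ so that $c_0=0$ in (4.1). Then $y=K_1+B$, where
$$B=\tfrac12(m-1)K^2+hK+B_0,\qquad mB=K^2+(\partial_xm)K+Dh,$$
and $h$, $B_0$ have negative level.

On $R_p$ this gives $\frac12m(m-1)=1+h_r$ and $mh=\partial_xm+ph_r$. So $h_r$, and then $h$, are functions of $(x,t)$. Therefore $m\in\{-1,2\}$ and $h=B_0=0$, that is, $y=S$ or $y=-k$.

On $Z$ we obtain
$$m\in\{-1,2\},\qquad h=\gamma(x,t,z)Y^{-m},\qquad mB_0=\partial_xh+m\varepsilon Yh+fh_z .$$
To determine $\gamma$ we use the expansions
$$W_\#\psi/\psi=\zeta^{-1}-\varepsilon Y\zeta^{-2}-(T+\varepsilon KY)\zeta^{-3}+\cdots,\qquad z_\#\psi/\psi=f_W\zeta^{-2}+\theta\zeta^{-3}+\cdots,$$
where $\theta=-\varepsilon Yf_W-(K+\varepsilon Y)f_{WW}$. They give
$$\ell_1=B_K,\quad \ell_2=T+B_W,\quad \ell_3=f_WB_z-\varepsilon YB_W,\quad \ell_4=\chi_3-(T+\varepsilon KY)B_W+\theta B_z .$$

If $g$ has level at most $0$ and $Dg\in\mathcal G$, then $g$ is a function of $(x,t)$. Indeed, $Dg=c_1y+c_0$ with $c_1=g_K$. So $Dg$ has no $K^2$ term, whereas $y$ has one, and hence $c_1=0$.

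We first apply this to $\tilde\chi_2$. We have
$$\ell_2-\tfrac12\ell_1^2=y+\big(\partial_WB_0-B_0-\tfrac12h^2\big),$$
so the bracket is a function of $(x,t)$. Comparing powers of $Y$ shows that the bracket vanishes, that $\partial_x\gamma=0$, and that, with $'=\partial_z$,
$$m=-1:\qquad b\gamma'=\varepsilon\gamma+\tfrac16\gamma^2,\qquad B_0=-\tfrac16\gamma^2Y^2-a\gamma'Y^{-1};$$
$$m=2:\qquad a\gamma'=\tfrac13\gamma^2,\qquad B_0=\big(\varepsilon\gamma+\tfrac12b\gamma'\big)Y^{-1}+\tfrac16\gamma^2Y^{-4}.$$

Next, using $\ell_2-\frac12\ell_1^2=y$, we find $\tilde\chi_4=D(\Delta-y^2)$, where
$$\Delta=\tfrac12B_W^2+\varepsilon YB_W(B_K-K)+B_z(\theta-f_WB_K).$$
So $\Delta$ is a function of $(x,t)$. Set $K=0$, where $\theta=-6a\varepsilon Y^{-1}$, and take the coefficient of $Y^{-2}$.

*The case $m=-1$.* The coefficient is $a^2\big(\frac12\gamma'^2+2(\gamma+3\varepsilon)\gamma''\big)$. Suppose $a\gamma'\neq0$. Then $b\ne0$, and the Riccati equation for $\gamma$ turns the vanishing of this coefficient into
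$$\tfrac12\big(\varepsilon\gamma+\tfrac16\gamma^2\big)+\tfrac23(\gamma+3\varepsilon)^2=0.$$
This makes $\gamma$ constant, a contradiction. So $\gamma\in\{0,-6\varepsilon\}$ if $a\neq0$. On the $v$-equation, $\gamma=0$ or $\gamma=-6/(v-c)$. In each case $y=S-D(\gamma Y)=S(\bar K)$ for some $\bar K\in\mathcal K(E)$.

*The case $m=2$.* If $\gamma\ne0$, then $a\gamma'\neq0$, and the coefficient is
$$\gamma^2\Big(\frac{b^2\gamma^2}{8a^2}-\frac{\varepsilon^2}{2}\Big).$$
Hence $b=\varepsilon=0$. This is the $u$-equation, with $\gamma=-3/(u-c)$. In each case $y=-k+\frac12D(\gamma Y^{-2})=-k(\bar K)$ for some $\bar K\in\mathcal K(E)$.

Here and below, constants of integration may depend on $t$. This is dealt with in Step 7.

**Step 4: $\nu=0$ on $Z$.** Write $y=AK+C$. As before, $D\ln A=c_1y+c_0$, and $\ell_1=y_W/A$ differs from $c_1y$ by a function of negative level. The coefficient of $Dy$ in $\tilde\chi_1$ is therefore $1/A+c_1$. So we may take $A=1$.

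Then $\tilde\chi_1-Dy=K^2+D(C_W-C)$ is a monic quadratic polynomial in $y$. Shift $y$ to remove its linear term. This gives
$$D(C_W-C)=2CK+C^2+c_0 .$$
The coefficient of $K$ gives $C=\alpha Y^{-2}+\beta Y$, where $\alpha,\beta$ depend on $(x,t,z)$. The powers of $Y$ give $c_0=\partial_x\alpha=\partial_x\beta=0$ and
$$a\alpha'=\alpha^2,\qquad 2b\beta'=2\varepsilon\beta-\beta^2,\qquad 2\varepsilon\alpha+b\alpha'-2a\beta'=2\alpha\beta. \tag{4.2}$$

- If $\alpha=0$ and $a\ne0$, then $\beta\in\{0,2\varepsilon\}$.
- On the $v$-equation, $\alpha=0$, and $\beta=0$ or $\beta=2/(v-c)$.
- If $\alpha\ne0$ and $b=0$, then $\beta=\varepsilon$ and $\beta\in\{0,2\varepsilon\}$. So $\varepsilon=\beta=0$ and $\alpha=-1/(u-c)$.
- If $\alpha\ne0$ and $b\ne0$, eliminating the derivatives from (4.2) gives $(b\alpha-a\beta)(b\alpha-a\beta+2a\varepsilon)=0$. So $a\beta'=b\alpha'$, and the last equation of (4.2) becomes $2\beta=2\varepsilon-b\alpha/a$. Differentiating it gives $\alpha'=0$, a contradiction.

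Hence $y\in\mathcal K(E)$.

**Step 5: $\nu=0$ on $R_p$.** Write $y=AK+C$, so that $\ell_1=(A_rK+C_r)(2K+p)/A$. Subtract $2\partial_y\tilde\chi_0$ from the coefficient of $Dy$ in $\tilde\chi_1$. The result is
$$1/A+(2C_r-pA_r)/A^2,$$
and it must be a function of $(x,t)$.

If $A_r\ne0$, then $\tilde\chi_0=\partial_x\ln A+(A_r/A)(K^2+pK)$ is quadratic in $y$. Shifting $y$ to remove the linear term gives $C=pA/2$. Then $1/A$ is a function of $(x,t)$, a contradiction.

So we may take $A=1$ and $y=K+cr$, with $c=c(x,t)$. Then
$$\tilde\chi_1-(1+2c)Dy=(1-c-2c^2)K^2+\big(2\partial_xc-pc(1+2c)\big)K-(1+2c)(\partial_xc)\,r+p\,\partial_xc .$$
This is a function of $x,t,y$ only if $c=0$, or if $c\in\{-1,\frac12\}$ and $p=0$.

**Step 6: $\nu=-1$ on $Z$.** The coefficient of $D^2y$ in $\tilde\chi_1$ is $1/A$, so we may take $y=W+C(x,t,z)$. Put $J=\varepsilon Y+C'f$. Then $\ell_1=J_W$ and $K=Dy-J-\partial_xC$.

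The coefficient of $Dy$ in $\tilde\chi_1-D^2y-(Dy)^2$ is $-2\partial_xC$. After a shift of $y$ we therefore have $\partial_xC=0$. What remains is
$$a^2(C''-C'^2)Y^{-4}-ab(C''+2C'^2)Y^{-1}+\big(\varepsilon^2-b^2(2C''+C'^2)\big)Y^2 .$$
Since $Y=e^{C-y}$, the three expressions
$$a^2(C''-C'^2)e^{-4C},\qquad ab(C''+2C'^2)e^{-C},\qquad \big(\varepsilon^2-b^2(2C''+C'^2)\big)e^{2C}$$
are independent of $z$.

- On $v$ put $Q=e^C$, and on $u$ put $Q=e^{-2C}$. In both cases the condition says that $2QQ''-Q'^2$ is constant, that is, $Q'''=0$.
- On $w$ the third condition gives $C'=0$.
- On $Z_\varepsilon$, the identity $(C''-C'^2)+(C''+2C'^2)=2C''+C'^2$ gives a linear relation among $e^{4C}$, $e^C$, $e^{-2C}$ and $1$, with coefficients independent of $z$. If $C'\ne0$, the coefficients vanish. Then $C''-C'^2=C''+2C'^2=0$, so $C'=0$ after all.

**Step 7: dependence on $t$.** In every case, $y$ belongs to the stated list for each frozen value of $t$. Thus $D_ty-\partial_ty\in\mathcal G$, and so $\partial_ty\in\mathcal G$. Its level is below $\nu$, so it is a function of $(x,t)$ and is removed by a shift of $y$. □

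**Proof of Proposition 1:** The equations $K$ and $U$ are images of $v$ under substitutions, and $\sigma$ and $\kappa$ are images of $R_0$. Their substitutions are therefore those entries of Proposition 2 that can be expressed in their own variables:

- $K,S,k$ for $K$;
- $U,K,S,k$ for $U$;
- $\sigma,S$ for $\sigma$;
- $\kappa,k$ for $\kappa$.

A potentialising current is a substitution. So it has the form $\rho(x,t,y)$ with $y$ in one of these lists or in that of Proposition 2. It is also a conserved current of order zero of the equation for $y$. Lemma 2 now gives exactly the stated currents.

Their potential equations again belong to the list. Potentialisations are preserved by point transformations, so induction on the number of steps applies. Diagram 1 shows that every listed equation occurs. The currents have level at most one, hence order at most three, and they do not depend on $n$. □

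**Remark.** The set $\mathcal K(E)$ consists of *all* substitutions from $E$ into (2.1). To see this, note that such a substitution $\rho$ has $\tilde\chi_1=D\rho+\rho^2$, and that point transformations do not change $\tilde\chi_1$. By Lemma 2, $\rho$ is a point transform of some $\bar K$ or $W$. For $W$, the coefficient $\tilde\chi_1=W_{xx}+\cdots$ has too high an order. For $\bar K$, the equation $D\rho+\rho^2=D\bar K+\bar K^2$ forces $\rho=\bar K$.

It follows that $\sigma$, $\kappa$, $R_p$ and $Z_\varepsilon$ are not point equivalent to any member of the chain of [1]. The size of $\mathcal K(E)$ and the order of its elements separate them from all members but $U$ and $w$. Lemma 2 separates $R_p$ from $U$. On $w$ and $Z_\varepsilon$, the coefficient $\tilde\chi_1$ fixes $W$ up to a shift, and $e^{2W}$ is a total derivative only on $w$.

## 5 Invariance of the Kupershmidt hierarchy and its potential equations

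Given a solution $K$ of (2.1), define $U,u,v$ by the closed forms
$$dU=K\,dx+P\,dt,\qquad du=e^{2U}(dx+\mathcal A\,dt),\qquad dv=e^{-U}(dx+\mathcal B\,dt).$$
Only constants of integration enter. For several flows at once, sum the $dt$ terms over $n$.

The inversions $u\mapsto-1/u$ and $v\mapsto-1/v$ induce transformations $\tau_u$ and $\tau_v$. Their action on $K,U,S,k$ is known for $n=5$ [1, 3, 4].

**Proposition 3.**

*a) For every $n$, the following transformations map solutions to solutions.*

| | $\tau_u$ | $\tau_v$ |
|---|---|---|
| $\bar K$ | $K-u_x/u$ | $K+2v_x/v$ |
| $\bar U$ | $U-\ln u$ | $U+2\ln v$ |
| $\bar r$ | $r-u_x/u-p\ln u$ | $r-4v_x/v+2p\ln v$ |
| $\bar\sigma$ | $\sigma$ | $\sigma+6v_x/v$ |
| $\bar\kappa$ | $\kappa+\frac32u_x/u$ | $\kappa$ |

*b) Let $E_0,\dots,E_N$ be equations from Proposition 1, possibly including (2.1). Suppose that neighbouring equations, and chosen solutions of them, are linked by a potentialisation in either direction. Then any $K\in\mathcal K(E_0)$ and $\bar K\in\mathcal K(E_N)$ are related by a possibly empty alternating product of $\tau_u$ and $\tau_v$. Every alternating product arises from a multipotentialisation.*

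*c) Different alternating products are different transformations, whatever constants of integration are chosen.*

The solutions of every equation in Proposition 1 are recovered from solutions of (2.1) by quadratures. So b) describes the nonlocal invariances that multipotentialisation produces for all of them.

**Proof:** a) The first two rows follow from Möbius invariance. The transformation $\tau_u$ fixes $S$, and $\tau_v$ fixes $k$. Hence $\bar K^2-K^2$ equals $-D(u_x/u)$ and $-4D(v_x/v)$, respectively. This proves the $x$-equation for $\bar r$. The defect in its $t$-equation is annihilated by $D$ and has positive weight, so it vanishes. The last two rows follow from $\sigma=K-r$ and $\kappa=-K-\frac12r$ on $R_0$.

b) By the table in Section 2, two distinct elements of one set $\mathcal K(E)$ differ by a single $\tau_u$ or $\tau_v$. By Proposition 1, if a potentialisation has a target other than $\sigma$ or $\kappa$, then the sets $\mathcal K$ of its source and its target have a common element.

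A passage through $\sigma$ links two solutions with the same $S$, because $\tilde\chi_1=-S$ there. Their potentials $u$ have the same Schwarzian derivative and satisfy the same equation $u_t=u_x\mathcal A[S]$. They therefore differ by a constant Möbius transformation, and the two solutions are equal or differ by $\tau_u$. The same argument applies to $\kappa$ and $\tau_v$.

Thus $\bar K$ is obtained from $K$ by a product of these transformations. Two consecutive factors of the same kind compose to a Möbius transformation, so they reduce to at most one factor. Conversely, the potentialisations $u_x=v^4v_x^{-2}$ and $v_x=uu_x^{-1/2}$ realise $\tau_v$ and $\tau_u$ in turn.

c) We use a growth argument like the degree counts for rational solutions in [3, 11]. Fix $t$ and suppose that $K=\mu/x+O(x^{-1-\eta})$ as $x\to+\infty$, for some $\eta>0$.

- If $\mu\ge0$, then $u$ grows like $x^{2\mu+1}$, and $\tau_u$ replaces $\mu$ by $-1-\mu$.
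- If $\mu\le0$, then $v$ grows like $x^{1-\mu}$, and $\tau_v$ replaces $\mu$ by $2-\mu$.

Starting from $K=0$, the alternating products give $\mu=-1,3,-4,6,\dots$ and $\mu=2,-3,5,-6,\dots$. These values are all distinct and nonzero. □

**Example:** Take $n=5$ and the seed $K=U=r=0$, with $v=x$. Applying $\tau_v$ gives $K=2/x$. Then $u_x=x^4$ and $\mathcal A=-36/x^4$, so $u=\frac15x^5-36t+c$. Applying $\tau_u$ gives the solution
$$r=-\frac4x-\frac{x^4}{u}+p\ln\frac{x^2}{u}$$
of $R_p$, for every $p$.

## 6 Concluding remarks

Proposition 1 settles the classification problem proposed in [1] for the Kupershmidt equation, for each of its higher flows, and for all their potential equations. It shows that the chain of [1] must be enlarged by $\sigma$, $\kappa$, $R_p$ and $Z_\varepsilon$, and that nothing further appears at any depth. Proposition 3 shows that the two Möbius groups account for all the resulting nonlocal invariance.

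We have not treated the equations in the lists of [6, 7] that cannot be reached from the Kupershmidt equation, nor transformations that change $x$. The latter are likely to matter for the quasilinear and fully nonlinear Schwarzian equations of [13].
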